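\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of Gaussian fluctuations in random tournament ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Joyner and Smilansky proved that the traces of Chebyshev polynomials of an $N\times N$ random tournament matrix are asymptotically independent Gaussians. Their error is $\O(N^{-1})$ for uniform tournaments and $\O(N^{-1/2})$ for regular ones. We give a short elementary proof that treats the two ensembles together and yields $\O(N^{-1})$ for both. The correlations in a regular tournament are bounded by reshuffling the directions of short paths, with no asymptotic enumeration. A single second moment estimate for graph sums then controls both the drift and the diffusion in Stein's method.
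\end{abstract}

\section{Introduction}

Since the work of Dyson \cite{Dyson}, one way to study a random matrix $M$ has been to run a Markov process that preserves its law and to follow the spectrum. This is well suited to the linear statistics $\Tr h(M)$. Their fluctuations are asymptotically Gaussian in many ensembles \cite{Jonsson,SinaiSoshnikov}, and Johansson \cite{Johansson} found that for the Gaussian ensembles the Chebyshev polynomials, defined by $T_n(\cos\theta)=\cos n\theta$, give independent limits. Combined with the exchangeable pairs form of Stein's method \cite{ChatterjeeMeckes,ReinertRollin,Meckes}, the Markov process also supplies a rate of convergence.

Joyner and Smilansky \cite{JS} carried out this programme for tournaments and regular tournaments. Their proof has two long parts. The first bounds the correlations between the edges of a regular tournament by adapting McKay's saddle-point enumeration \cite{McKay}. The second estimates the errors in Stein's method, separately for each ensemble and for several families of walks. In the regular case one family produces an error $\O(N^{-1/2})$, and they leave open whether this can be reduced to $\O(N^{-1})$.

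We know of no other proof of their theorems. The one given here keeps their random walks and their division into drift, diffusion and remainder, but replaces both long parts. The correlation bound follows from a conditioning argument. The families of walks are replaced by one criterion, which compares the numbers of edges and vertices of a graph. The better rate comes out of the same calculation. Apart from textbook facts, the only result we quote is Hoeffding's inequality.

Several tools are borrowed. Our graph sums are essentially Janson's graph factors \cite{Janson}. Sah and Sawhney \cite{SahSawhney} used these to prove central limit theorems in dense regular graphs. They also single out graphs of minimum degree two and remove leaves by regularity, but they bound correlations by contour integration. Our conditioning is a tournament version of the Curveball trade \cite{Strona} and of Cook's shuffling coupling \cite{Cook}, which resample two rows of a matrix at the places where they differ. The link between Chebyshev polynomials and non-backtracking walks is classical \cite{Sodin,Oren}.

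Section \ref{sec:results} states the theorem and two lemmas, which are proved in the appendices. Section \ref{sec:graphs} estimates graph sums and expresses the traces through them. Section \ref{sec:walks} analyses the random walks and proves the theorem, and Section \ref{sec:conclusions} comments on the rate.

\section{Main results}\label{sec:results}

\subsection{Definitions and results}

A \emph{tournament} is an orientation of the complete graph $K_N$ on $[N]=\{1,\dots,N\}$. Its sign matrix $A$ has zero diagonal, and $A_{pq}=-A_{qp}=1$ if the edge $pq$ points from $p$ to $q$. The tournament is \emph{regular} if every row of $A$ sums to zero, which forces $N$ to be odd.

\begin{definition}
The \emph{imaginary tournament ensemble} (ITE) is the law of the Hermitian matrix $H=iA$ for a uniformly random tournament. The \emph{regular imaginary tournament ensemble} (RITE) is its law for a uniformly random regular tournament.
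\end{definition}

Fix $k\ge2$. Let $Y=(Y_2,\dots,Y_k)$, where
\[
Y_n=\Tr T_{2n}\Big(\frac{H}{\sqrt{4N}}\Big)-\E\Tr T_{2n}\Big(\frac{H}{\sqrt{4N}}\Big),
\]
and let $Z=(Z_2,\dots,Z_k)$ have independent centred Gaussian coordinates with $\E Z_n^2=n$. We write $\|\nabla^j\phi\|$ for the largest supremum norm of a partial derivative of $\phi$ of order $j$.

\begin{theorem}[Convergence for the ITE and RITE]\label{thm:main}
In either ensemble, for all sufficiently large $N$ and all $\phi\in C^2(\R^{k-1})$ with bounded first and second derivatives,
\[
|\E\phi(Y)-\E\phi(Z)|\le \frac{C}{N}\big(\|\nabla\phi\|+\|\nabla^2\phi\|\big),
\]
where $C$ depends only on $k$.
\end{theorem}

This contains Theorems 2.1 and 2.2 of \cite{JS}. The bounds there have the further term $\O(N^{-1})\|\phi\|$ for the ITE and $\O(N^{-1/2})\|\phi\|$ for the RITE.

\subsection{Outline of ideas and methods}

We shall replace $Y$ by a nearby vector $W$, and use a random walk to show that $W$ nearly satisfies the Gaussian integration by parts formula. The following standard form of Stein's method then applies. Put $\|g\|_{C^2}=\|g\|+\|\nabla g\|+\|\nabla^2g\|$.

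\begin{lemma}\label{lem:stein}
Let $W=(W_2,\dots,W_k)$ be a bounded random vector such that
\begin{equation}\label{eq:stein}
\big|\E[W_n\,g(W)]-n\,\E[\partial_ng(W)]\big|\le\varepsilon\|g\|_{C^2}
\end{equation}
for $2\le n\le k$ and all $g\in C^2(\R^{k-1})$ with $\|g\|_{C^2}<\infty$. Then, for $\phi$ as in Theorem \ref{thm:main},
\[
|\E\phi(W)-\E\phi(Z)|\le 3k\varepsilon\big(\|\nabla\phi\|+\|\nabla^2\phi\|\big).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:stein}.
\end{proof}

All our moment estimates rest on the next bound, which is also Lemma 5.2 of \cite{JS}.

\begin{lemma}\label{lem:corr}
Fix $f\ge1$. In either ensemble, uniformly over distinct edges $a_1b_1,\dots,a_fb_f$ of $K_N$,
\[
\E[A_{a_1b_1}\cdots A_{a_fb_f}]=\O(N^{-f/2}).
\]
\end{lemma}

\begin{proof}
In the ITE the expectation is zero. For the RITE see Appendix \ref{app:corr}.
\end{proof}

Throughout, implied constants depend only on $k$ and on the fixed graphs or integers involved. \emph{Random error terms are measured in $L^2$}, so that $R=\O(N^{-1})$ means $\E R^2=\O(N^{-2})$. We write $\bar R=R-\E R$.

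\section{Graph theoretical tools}\label{sec:graphs}

Put $X=A/\sqrt N$. Since $A_{pq}^2=1$ for $p\ne q$, Lemma \ref{lem:corr} shows that a product of $m$ entries of $X$, in which $f$ edges of $K_N$ occur an odd number of times, has expectation
\begin{equation}\label{eq:monomial}
\O\big(N^{-(m+f)/2}\big).
\end{equation}

Our graphs are finite and loopless, and may have multiple edges. Each edge carries a direction, which only fixes a sign. The \emph{skeleton} of a graph is the simple graph obtained by forgetting directions and multiplicities. A graph with $v$ vertices and $m$ edges, counted with multiplicity, has \emph{excess} $m-v$. We call it \emph{simple} if all multiplicities are one. A \emph{copy} of $G$ is an injection $\iota$ of its vertices into $[N]$. We set
\[
X_{\iota G}=\prod_{(x,y)\in E(G)}X_{\iota(x)\iota(y)},\qquad S_G=\sum_\iota X_{\iota G}.
\]
The cycle of length $r$, directed cyclically, is denoted by $C_r$.

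\begin{definition}
A \emph{core} is a connected graph in which each vertex has at least two distinct neighbours. A \emph{ring} is a core whose skeleton is a cycle and whose multiplicities are at most two.
\end{definition}

\begin{lemma}\label{lem:size}
Let $G$ be a core.
\begin{enumerate}
\item[(i)] In either ensemble, $S_G=\O(1)$.
\item[(ii)] In either ensemble, $S_G=\O(N^{-1})$ if $G$ has excess at least two and is not a ring.
\item[(iii)] In the RITE, $\bar S_G=\O(N^{-1})$ if $G$ is a simple cycle with two adjacent edges doubled.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a bound valid for any graph $G$, a variant of the count in \cite[Corollary 3.1]{JS}. For a set $U$ of vertices, let $\ell(U)$ be the number of skeleton edges that have odd multiplicity and meet $U$. Put $d(U)=m-v+\ell(U)-|U|$. Then
\begin{equation}\label{eq:second}
\E S_G^2=\O\big(N^{-\min_U d(U)}\big).
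\end{equation}
Indeed, given two copies $\iota,\iota'$, let $U$ consist of the vertices that $\iota$ maps outside the image of $\iota'$, and define $U'$ symmetrically. Then $|U|=|U'|$, and $\O(N^{v+|U|})$ pairs of copies give the same $U,U'$. At least $\ell(U)+\ell(U')$ edges occur an odd number of times in $X_{\iota G}X_{\iota'G}$. By \eqref{eq:monomial}, these pairs contribute $\O(N^{-(d(U)+d(U'))/2})$ in total, which proves \eqref{eq:second}.

Now let $G$ be a core. The value $d(\emptyset)$ is the excess, which is non-negative. For $U\ne\emptyset$, let $b(U)+|U|$ be the number of skeleton edges meeting $U$. All skeleton degrees are at least two, so $b(U)\ge0$. Equality requires that every vertex of $U$ has degree two and that no edge leaves $U$, so it is possible only when the skeleton is a cycle. Each skeleton edge contributes at least $1$ to $m+\ell(U)$, and at least $2$ if it meets $U$. Hence
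\[
d(U)\ge b(V(G))+b(U),
\]
and we may add $2$ on the right if some multiplicity exceeds two. Thus $d(U)\ge0$ always, and $d(U)\ge2$ unless $G$ is a ring. This proves (i) and (ii).

For (iii), let $P_r=\sum X_{p_0p_1}\cdots X_{p_{r-1}p_r}$, summed over distinct $p_0,\dots,p_r$. If the cycle has length $r+2$, then $S_G=\pm N^{-2}(N-r-1)P_r$, so we need $\bar P_r=\O(1)$. We have $P_0=N$ and $P_1=0$. For $r\ge2$, summing over $p_r$ and using the zero row sums gives
\[
P_r=\frac{N-r+1}{N}\,P_{r-2}-\sum_{j=0}^{r-3}S_{G_j},
\]
where $G_j$ is the path $p_0,\dots,p_{r-1}$ together with the edge $(p_{r-1},p_j)$. This graph is simple and has exactly one edge directed out of each vertex. So $m=v$ and $\ell(U)\ge|U|$, and \eqref{eq:second} gives $S_{G_j}=\O(1)$. The claim follows by induction on $r$.
\end{proof}

We turn to the traces. Let $c_r$ be the sum of $H_{p_0p_1}H_{p_1p_2}\cdots H_{p_{r-1}p_0}$ over the \emph{non-backtracking} closed walks of length $r$, meaning those with $p_j\notin\{p_{j+1},p_{j+2}\}$ for all $j$ modulo $r$. In particular $c_2=0$. The following identity is classical, and we include the usual proof.

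\begin{lemma}\label{lem:cheb}
Let $\kappa=N-2$ and $Q_r=2\kappa^{r/2}T_r\big(H/\sqrt{4\kappa}\big)$. Then $\Tr Q_{2n}=c_{2n}-N(N-3)$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $(B_r)_{pq}$ be the sum of the products of entries of $H$ along all walks of length $r$ from $p$ to $q$ that never reverse the preceding step. Since $H_{pq}H_{qp}=1$ for $p\neq q$, we have $B_0=I$, $B_1=H$, $B_2=H^2-(\kappa+1)I$, and $B_{r+1}=HB_r-\kappa B_{r-1}$ for $r\ge2$. This recurrence and the generating function of the $T_r$ give
\[
\sum_{r\ge0}B_ru^r=\frac{1-u^2}{I-uH+\kappa u^2I},\qquad
I+\sum_{r\ge1}Q_ru^r=\frac{1-\kappa u^2}{I-uH+\kappa u^2I}.
\]
Hence $B_r-\kappa B_{r-2}=Q_r-Q_{r-2}$ for $r\ge3$.

For $r\ge4$, a walk counted by $\Tr B_r$ but not by $c_r$ consists of a walk counted by $\Tr B_{r-2}$ and an extra edge, traversed first and last. There are $\kappa-1$ choices for this edge if the shorter walk is counted by $c_{r-2}$, and $\kappa$ choices otherwise. So $\Tr B_r-\kappa\Tr B_{r-2}=c_r-c_{r-2}$. It follows that $\Tr Q_{2n}-c_{2n}$ does not depend on $n$, and $\Tr Q_2=-N(N-3)$.
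\end{proof}

\begin{corollary}\label{cor:W}
For each $n\ge2$ there is a finite list $\mathcal G_n$ of simple cores of excess one such that
\[
Y_n=W_n+\O(N^{-1}),\qquad\text{where}\quad
W_n=\frac{(-1)^n}{2}\Big(\bar S_{C_{2n}}+\sum_{G\in\mathcal G_n}\bar S_G\Big).
\]
\end{corollary}

\begin{proof}
Group the walks in $c_{2n}$ by the coincidences among their vertices. This gives $c_{2n}=(-N)^n\sum_GS_G$, a finite sum over cores with $2n$ edges. If the skeleton of $G$ is not a cycle, then either $G$ is simple of excess one or Lemma \ref{lem:size}(ii) applies. If it is a cycle, the walk winds around it $j$ times. For $j=1$ we get $C_{2n}$, for $j=2$ the sum $S_G$ is constant, and for $j\ge3$ Lemma \ref{lem:size}(ii) applies again. By Lemma \ref{lem:cheb}, the centred trace of $T_{2n}(H/\sqrt{4\kappa})$ is therefore $W_n+\O(N^{-1})$, and it is $\O(1)$ by Lemma \ref{lem:size}(i). Finally,
\[
T_{2n}\big(x\sqrt{\kappa/N}\big)=\sum_{j=0}^n\big(\delta_{jn}+\O(N^{-1})\big)T_{2j}(x),
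\]
and the terms $j=0,1$ have constant trace.
\end{proof}

\section{Random walks in the two tournament ensembles}\label{sec:walks}

We use the walks of \cite{JS}, the second of which appears in \cite{KTV}. In the ITE a \emph{move} $\tau$ is an edge of $K_N$, with weight $w_\tau=1$. In the RITE a move is a triangle $abc$ of $K_N$, with weight
\begin{equation}\label{eq:weight}
w_{abc}=\frac1N+X_{ab}X_{bc}+X_{bc}X_{ca}+X_{ca}X_{ab}.
\end{equation}
This equals $4/N$ if the triangle is cyclically oriented and $0$ otherwise. Let $X^\tau$ be obtained from $X$ by reversing the edges of $\tau$. For polynomials $F,F'$ in $X$, or any other functions of a tournament, put
\[
\Delta_\tau F=\tfrac12\big(F(X)-F(X^\tau)\big),\qquad
\L F=\sum_\tau w_\tau\,\Delta_\tau F,\qquad
\Gamma(F,F')=\sum_\tau w_\tau\,\Delta_\tau F\,\Delta_\tau F'.
\]
On the event $w_\tau\ne0$, the map $X\mapsto X^\tau$ is an involution of the ensemble that preserves $w_\tau$ and changes the sign of $\Delta_\tau F$. Hence
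\begin{equation}\label{eq:parts}
\E[F'\,\L F]=\E\,\Gamma(F,F'),\qquad\text{and in particular}\quad\E\,\L F=0.
\end{equation}

For an edge $e=(x,y)$ of $G$, let $G^e$ be $G$ with a new vertex $z$ and new edges $(x,z)$ and $(z,y)$. If $G$ is a core, then $G^e$ is a core, is not a ring, and has excess larger by one.

\begin{proposition}\label{prop:evolution}
Let $G$ and $G'$ be simple cores, and let $G$ have $m$ edges.
\begin{enumerate}
\item[(a)] (Drift term) $\L S_G=m\bar S_G+\sum_{e\in E(G)}\bar S_{G^e}+\O(N^{-1})$, where the sum is omitted in the ITE.
\item[(b)] (Diffusion term) $\Gamma(S_G,S_{G'})=\O(N^{-1})$ unless $G$ and $G'$ are cycles of the same length, and $\Gamma(S_{C_{2n}},S_{C_{2n}})=8n^2+\O(N^{-1})$.
\item[(c)] (Remainder term) $\E(\Delta_\tau S_G)^4=\O(N^{-4})$, uniformly in $\tau$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) come from the same expansion, which we derive first. Call a move \emph{odd} for a copy of $G$ if they share an odd number of edges. Then $\Delta_\tau X_{\iota G}$ equals $X_{\iota G}$ if $\tau$ is odd for $\iota$, and vanishes otherwise. Thus $\L S_G$ is a sum over single copies and $\Gamma(S_G,S_{G'})$ is a sum over pairs of copies. Each summand is the product of the monomials, multiplied by the total weight of the moves that are odd for every copy involved.

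Superimpose the copies, keeping multiplicities, to obtain a graph $K$ on a set $V\subseteq[N]$. Any two edges of a move meet, so only connected $K$ contribute, and these are cores. Let $\C$ be the set of edges belonging to every copy involved. In the ITE the total weight is $|\C|$.

In the RITE, a triangle not contained in $V$ counts exactly when it has the form $abz$ with $ab\in\C$ and $z\notin V$. By \eqref{eq:weight} and the zero row sums,
\[
\sum_{z\notin V}w_{abz}=1+\sum_{z\notin V}X_{az}X_{zb}-\frac{|V|}{N}-X_{ab}\sum_{z\in V}(X_{bz}+X_{za}).
\]
The last two terms are linear combinations of $1/N$ and of products $X_{pq}X_{qr}$ with distinct $p,q,r\in V$. So is the weight of each triangle inside $V$. The coefficients depend only on how the copies overlap, and not on their labels. Summing over the labels, we find that each of the finitely many overlap patterns $K$ contributes
\begin{equation}\label{eq:expansion}
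|\C|\,S_K+\sum_{e\in\C}S_{K^e}+\frac{\alpha}{N}S_K+\sum_{K'}\alpha_{K'}S_{K'}.
\end{equation}
Here the $\alpha$'s do not depend on $N$, and each $K'$ arises from $K$ by adding a two-edge path on three of its vertices. In the ITE only the first term is present.

By Lemma \ref{lem:size}(i), the third term of \eqref{eq:expansion} is $\O(N^{-1})$. Each $K'$ is a core of excess at least two, so Lemma \ref{lem:size}(ii) gives $S_{K'}=\O(N^{-1})$ unless $K'$ is a ring.

\subsection{Proof of Proposition \ref{prop:evolution}(a): drift term}

Here $K=G$ and $|\C|=m$. If $K'$ is a ring, then $G$ is a cycle and the added path doubles two adjacent edges, so $\bar S_{K'}=\O(N^{-1})$ by Lemma \ref{lem:size}(iii). Since $\E\,\L S_G=0$, we may subtract from every term of \eqref{eq:expansion} its mean. This gives (a). \qed

\subsection{Proof of Proposition \ref{prop:evolution}(b): diffusion term}

If the skeleton of $K$ is a cycle, then both copies are the whole of that cycle, and every edge of $K$ is already doubled. Hence no $K'$ is a ring, and only the first two terms of \eqref{eq:expansion} remain.

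We may therefore assume $\C\ne\emptyset$, so that $K$ has a double edge. Either its skeleton has more edges than vertices, or it is a fully doubled cycle. In both cases its excess is at least two. By Lemma \ref{lem:size}(ii), each $S_{K^e}$ is $\O(N^{-1})$, and so is $S_K$ unless the two copies form the same cycle. For $G=G'=C_{2n}$ there are $4n$ such overlaps. Each has $|\C|=2n$ and $S_K=N^{-2n}N(N-1)\cdots(N-2n+1)=1+\O(N^{-1})$. This gives (b). \qed

\subsection{Proof of Proposition \ref{prop:evolution}(c): remainder term}

Expand $(\Delta_\tau S_G)^4$ as a sum over four copies of $G$, each containing an edge of $\tau$. There are $\O(N^s)$ terms whose union has exactly $s$ vertices outside $\tau$. Round each multiplicity in the union up to an even number, and let $M$ be the resulting number of edges. By \eqref{eq:monomial}, the term has expectation $\O(N^{-M/2})$.

After rounding, each vertex outside $\tau$ has degree at least $4$, because it has two distinct neighbours. The degrees of the vertices of $\tau$ add up to at least $16$, because each of the four copies has at least two vertices there, each of degree at least two. Hence $2M\ge4s+16$, and these terms contribute $\O(N^{s}N^{-s-4})=\O(N^{-4})$. \qed

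\subsection{Proof of Theorem \ref{thm:main}}

Take $W=(W_2,\dots,W_k)$ from Corollary \ref{cor:W}, a function $g$ with $\|g\|_{C^2}\le1$, and a simple core $G$ with $m$ edges. By Taylor's theorem, $\Delta_\tau(g(W))$ differs from $\sum_j\partial_jg(W)\,\Delta_\tau W_j$ by at most a constant times $|\Delta_\tau W|^2$. There are either $\O(N^2)$ moves of weight $1$ or $\O(N^3)$ moves of weight at most $4/N$. So part (c) and H\"older's inequality give
\[
\sum_\tau\E\big[w_\tau\,|\Delta_\tau S_G|\,|\Delta_\tau W|^2\big]=\O(N^2N^{-3})=\O(N^{-1}).
\]
Now apply \eqref{eq:parts} with $F=S_G$ and $F'=g(W)$, and use part (a):
\begin{equation}\label{eq:master}
m\,\E[\bar S_G\,g(W)]+\sum_{e\in E(G)}\E[\bar S_{G^e}\,g(W)]
=\sum_{j=2}^k\E\big[\Gamma(S_G,W_j)\,\partial_jg(W)\big]+\O(N^{-1}).
\end{equation}
The sum over $e$ is again omitted in the ITE. We use this identity twice.

First let $G$ have excess one. Then each $S_{G^e}$ is $\O(N^{-1})$ by Lemma \ref{lem:size}(ii), and the right side of \eqref{eq:master} is $\O(N^{-1})$ by part (b). Thus
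\begin{equation}\label{eq:excessone}
\E[\bar S_G\,g(W)]=\O(N^{-1})\qquad\text{for every simple core $G$ of excess one.}
\end{equation}

Next let $G=C_{2n}$. Each $G^e$ is a simple core of excess one, so \eqref{eq:excessone} disposes of the sum over $e$. By part (b), $\Gamma(S_G,W_j)=(-1)^n4n^2\delta_{jn}+\O(N^{-1})$. Hence
\[
\E[\bar S_{C_{2n}}\,g(W)]=(-1)^n\,2n\,\E[\partial_ng(W)]+\O(N^{-1}).
\]
Together with \eqref{eq:excessone} for $G\in\mathcal G_n$, this is \eqref{eq:stein} with $\varepsilon=\O(N^{-1})$. Lemma \ref{lem:stein} gives the required bound with $W$ in place of $Y$. By Corollary \ref{cor:W}, replacing $W$ by $Y$ costs $\O(N^{-1})\|\nabla\phi\|$. \qed

\section{Conclusions}\label{sec:conclusions}

Once Lemma \ref{lem:corr} is known, the regular ensemble differs from the independent one only through the extra terms in \eqref{eq:expansion}. The graphs $C_{2n}^e$ among them are the source of the error $N^{-1/2}$ in \cite{JS}, where their sums are bounded in absolute value. What the argument needs is only their correlation with a smooth function of $W$. By \eqref{eq:excessone}, this is $\O(N^{-1})$, so the two ensembles obey the same bound.

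\appendix

\section{Gaussian interpolation}\label{app:stein}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
This is the Ornstein--Uhlenbeck argument of Barbour and G\"otze; see \cite{Meckes} for an account. Take $Z$ independent of $W$, and for $0<t<1$ put $g_{n,t}(y)=\E\,\partial_n\phi\big(ty+\sqrt{1-t^2}\,Z\big)$. Gaussian integration by parts gives
\[
\frac{d}{dt}\,\E\,\phi\big(tW+\sqrt{1-t^2}\,Z\big)=\sum_{n=2}^k\E\big[W_n\,g_{n,t}(W)-n\,\partial_ng_{n,t}(W)\big].
\]
Clearly $\|g_{n,t}\|\le\|\nabla\phi\|$ and $\|\nabla g_{n,t}\|\le\|\nabla^2\phi\|$. Letting the next derivative fall on the Gaussian density, we get
\[
\partial_l\partial_jg_{n,t}(y)=\frac{t^2}{l\sqrt{1-t^2}}\,\E\big[Z_l\,\partial_j\partial_n\phi\big(ty+\sqrt{1-t^2}\,Z\big)\big],
\]
so $\|\nabla^2g_{n,t}\|\le(1-t^2)^{-1/2}\|\nabla^2\phi\|$. Apply \eqref{eq:stein} to each $g_{n,t}$ and integrate over $t$.
\end{proof}

\section{Correlations in the RITE}\label{app:corr}

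We use Hoeffding's inequality \cite{Hoeffding} in the following form. If $\xi$ is the sum of $L$ numbers sampled, with or without replacement, from a finite list with entries in an interval of length $D$, then each of $\P(\xi-\E\xi\ge x)$ and $\P(\xi-\E\xi\le-x)$ is at most $\exp(-2x^2/LD^2)$ for $x>0$.

\begin{proof}[Proof of Lemma \ref{lem:corr} for the RITE]
Let $N$ be large and put $L=\lfloor N/(100f)\rfloor$. Fix disjoint sets $V_1,\dots,V_f$ of $2L$ vertices each, avoiding all the $a_j$ and $b_j$. The \emph{routes} for $j$ are the edge $a_jb_j$ and the paths $a_jcb_j$ with $c\in V_j$. All these routes, over all $j$, are edge-disjoint.

Call a route \emph{directed} if the tournament orients it consistently. Give it the sign $+1$ if it runs from $a_j$ to $b_j$, and $-1$ if it runs the other way. Let $r_j\ge1$ be the number of directed routes for $j$. The sum of their signs is
\[
s_j=A_{a_jb_j}+\frac12\sum_{c\in V_j}(A_{a_jc}-A_{b_jc}).
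\]

Condition on the set of directed routes, on $s_1,\dots,s_f$, and on the orientation of every edge that is not on a directed route. Any reassignment of signs to the directed routes with the same sums $s_j$ leaves all row sums of $A$ unchanged. So these assignments are equally likely. In particular, the signs for different $j$ are conditionally independent, and the $r_j$ signs for a given $j$ are exchangeable. One of them is $A_{a_jb_j}$, whose conditional mean is therefore $s_j/r_j$. Hence
\begin{equation}\label{eq:routes}
\E\prod_{j=1}^fA_{a_jb_j}=\E\prod_{j=1}^f\frac{s_j}{r_j}.
\end{equation}
It remains to see that $s_j$ has size at most $\sqrt N$ and that $r_j$ has size $N$.

The ensemble is invariant under relabelling of the vertices. So each row of $A$ is, off the diagonal, a uniformly random arrangement of equally many signs $+1$ and $-1$. Hoeffding's inequality, applied to the rows $a_j$ and $b_j$ separately, gives $\E|s_j|^f=\O(N^{f/2})$.

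For $r_j$, write $a=a_j$ and $b=b_j$. Split $V_j$ into $L$ pairs $\{c,c'\}$, and call a pair \emph{good} if the triangle $acc'$ is cyclic. In any regular tournament the $h=(N-1)/2$ out-neighbours of $a$ send out $h^2$ edges. Of these, $\binom h2$ stay among the out-neighbours, and each of the others closes a cyclic triangle through $a$. So there are $(N^2-1)/8$ such triangles.

By relabelling invariance, the number of good pairs has the same law as if the tournament were sampled first and $L$ disjoint pairs were then drawn at random, one at a time, from $[N]\setminus\{a\}$. Whatever the earlier draws, each is good with probability at least
\[
\frac{(N^2-1)/8-2LN}{N^2/2}\ge\frac15 .
\]
Now condition on the set of good pairs and on all edges outside their triangles. These triangles are edge-disjoint, and reversing any of them preserves regularity. Their orientations are therefore independent and uniform. Reversing $acc'$ changes $A_{ac}$ but not $A_{cb}$, so it changes whether the route $acb$ is directed. Thus each good pair independently supplies a directed route with probability at least $1/2$. It follows that $r_j$ stochastically dominates a binomial variable with parameters $L$ and $1/10$, and Hoeffding's inequality gives $\P(r_j\le L/20)\le e^{-L/200}$.

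Since $|s_j|\le r_j$, H\"older's inequality now bounds the absolute value of \eqref{eq:routes} by
\[
\Big(\frac{20}{L}\Big)^f\max_j\E|s_j|^f+fe^{-L/200}=\O(N^{-f/2}).\qedhere
\]
\end{proof}

\end{document}
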